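\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\be}{\mathbf{1}}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\re}{Re}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\num}{\par\medskip\refstepcounter{para}\noindent\thepara\ }
\newenvironment{stmt}[1]{\noindent\textsc{#1:} \itshape}{\par}
\newenvironment{nproof}{\par\smallskip\noindent\textsc{Proof:} }{\mbox{}\hfill$\Box$\par}

\begin{document}

\title{Decomposition Rank and Quasidiagonal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kirchberg and Winter that a $C^*$-algebra of finite decomposition rank is strongly quasidiagonal. The finite-rank projections are constructed in the given representation, by averaging and exhaustion. The argument needs neither Voiculescu's theorem nor a reduction to irreducible representations, and compact operators in the image require no special treatment. It does not use separability.
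\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A representation of a $C^*$-algebra $A$ is quasidiagonal if the identity operator is a strong limit of finite-rank projections which asymptotically commute, in norm, with the image of $A$. When this holds for all representations, $A$ is called strongly quasidiagonal. Kirchberg and Winter introduced the decomposition rank $\dr A$ in \cite{KW} and proved that a separable $C^*$-algebra with $\dr A<\infty$ is strongly quasidiagonal (\cite{KW}, Theorem 4.4; we use the numbering of the arXiv version).

Their proof reduces the problem to irreducible representations by a result of Blackadar and Kirchberg \cite{BK2}, and uses that finite decomposition rank passes to quotients. It then makes the maps into the finite-dimensional algebras approximately multiplicative, so that \cite{BK1} provides some faithful quasidiagonal representation of each quotient. Voiculescu's theorem \cite{Vo} now settles the irreducible representations whose image contains no nonzero compact operator. The remaining ones need a second construction, which rests on extending an irreducible representation from a subalgebra and identifying the extension with the given representation. The approximate multiplicativity step has since been adapted to $*$-homomorphisms in \cite{BGSW}, and the theorem has been used in \cite{Wi3} to cover locally finite decomposition rank. We know of no other proof of the theorem itself.

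Below we give a single argument for all representations. Apart from basic $C^*$-algebra theory, it uses the Schwarz inequality, the spectral theorem and Haar measure on the unitary group of a finite-dimensional $C^*$-algebra. The idea is that an almost central finite-rank projection $p$ can be enlarged as long as it misses part of a given vector. One of the $n+1$ order zero maps in an approximation of $A$ carries a fixed share of the missing part. Averaging $\be-p$ along this map and taking a spectral cut-off produces a finite-rank projection $q$ which is almost central, is almost orthogonal to $p$, and captures a fixed share as well. So $p+q$ is close to a projection which does better than $p$.

Several ingredients have predecessors. Lemma \ref{structure} is Winter's structure theorem for order zero maps (\cite{Wi1}; see also \cite{WZ}), which we reprove. Lemma \ref{local} is a spatial form of the familiar multiplicative domain estimate (cf.\ \cite{KW}, 3.5 and 3.6). Selecting an order zero piece of weight about $1/(n+1)$, and a finite-rank projection commuting with it, is part of the proof in \cite{KW}. Passing from local to global approximations by exhaustion is well known from von Neumann algebra theory, for example from Popa's work \cite{Po}, and Winter used a tracial version for simple algebras of finite decomposition rank and real rank zero in \cite{Wi2}. Almost central finite-rank projections are also joined in \cite{BK3}, Section 5, for irreducible representations. What we add is Lemma \ref{average}, which allows the exhaustion to be carried out in an arbitrary representation.

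\section{Order zero maps and finite-dimensional algebras}

This section fixes the definitions and translates finite decomposition rank into a statement about operators on a Hilbert space.

\num\label{definition}
We write c.p.\ for completely positive and c.p.c.\ for completely positive and contractive. A c.p.c.\ map $\theta$ satisfies the Schwarz inequality $\theta(x)\theta(x)^*\le\theta(xx^*)$ (\cite{BO}, Proposition 1.5.7). In operator inequalities, scalars stand for multiples of the identity. The commutant of $D\subset\BH$ is $D'$, and $\chi_c$ is the characteristic function of $[c,\infty)$. The following notions are those of \cite{KW}, 2.1, 2.2 and 3.1, without the assumption of separability.

\smallskip
\begin{stmt}{Definition}
Let $A$ be a $C^*$-algebra.\\
a) A c.p.\ map $\varphi$ from a finite-dimensional $C^*$-algebra to $A$ has order zero if $\varphi(e)\varphi(f)=0$ whenever $e$ and $f$ are orthogonal minimal projections.\\
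b) We write $\dr A\le n$ if for every finite $S\subset A$ and every $\delta>0$ there are a finite-dimensional $C^*$-algebra $F=F_0\oplus\dots\oplus F_n$ and c.p.c.\ maps $\psi:A\to F$ and $\varphi:F\to A$ such that each $\varphi|_{F_l}$ has order zero and $\|\varphi\psi(a)-a\|<\delta$ for all $a\in S$.
\end{stmt}

\num\label{structure}
\begin{stmt}{Lemma}
Let $F$ and $B\subset\BH$ be $C^*$-algebras, $F$ finite-dimensional. Let $\theta:F\to B$ be c.p.\ of order zero and put $h:=\theta(\be_F)$. Then there is a $*$-homomorphism $\sigma:F\to\BH$ such that
\[
\theta(x)=h\sigma(x)=\sigma(x)h\quad\text{and}\quad h^{1/2}\sigma(x)\in B\qquad\text{for all }x\in F.
\]
\end{stmt}

\begin{nproof}
If $e\in F$ is a projection, splitting $e$ and $\be_F-e$ into minimal projections shows that $\theta(e)\theta(\be_F-e)=0$. Thus $\theta(e)h=\theta(e)^2$ is self-adjoint. Since projections span $F$, $h$ commutes with $\theta(F)$.

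For $x\ge0$ we have $0\le\theta(x)\le\|x\|h$, so the positive operators $(h+\frac1j)^{-1}\theta(x)$ are bounded by $\|x\|$; they increase with $j$. Hence the strong limit
\[
\sigma(x):=\lim_{j\to\infty}(h+\tfrac1j)^{-1}\theta(x)
\]
exists for all $x\in F$ and defines a c.p.c.\ map whose range commutes with $h$. As $\sigma(\be_F)$ is the support projection of $h$, we have $h\sigma(x)=\theta(x)$ and $\sigma(\be_F)\sigma(x)=\sigma(x)$. Moreover, $\sigma(e)\sigma(\be_F-e)=0$ for every projection $e$.

The Schwarz inequality gives $\sigma(ex)\sigma(ex)^*\le\|x\|^2\sigma(e)$, whence $\sigma(\be_F-e)\sigma(ex)=0$. By symmetry, $\sigma(e)\sigma((\be_F-e)x)=0$. Therefore
\[
\sigma(e)\sigma(x)=\sigma(e)\sigma(ex)=\sigma(\be_F)\sigma(ex)=\sigma(ex),
\]
and $\sigma$ is multiplicative. Finally, $h^j\sigma(x)=h^{j-1}\theta(x)\in B$ for $j\ge1$, and $h^{1/2}$ is a norm limit of polynomials in $h$ without constant term.
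\end{nproof}

\num\label{local}
\begin{stmt}{Lemma}
Suppose $\dr A\le n$, let $\pi:A\to\BH$ be a representation and put $B:=\pi(A)$. Let $S\subset B$ be a finite set of self-adjoint contractions and let $\delta>0$. Then, for $l=0,\dots,n$, there are finite-dimensional $C^*$-algebras $D_l\subset\BH$ containing $\be$ and positive contractions $h_l\in D_l'$ such that
\begin{itemize}
\item[(1)] $h_l^{1/2}D_l\subset B$ for each $l$;
\item[(2)] $a-\delta\le h_0+\dots+h_n\le\be$ for each $a\in S$;
\item[(3)] for each $a\in S$ and each $l$ there is a self-adjoint $d_l\in D_l$ with
\[
(a-d_l)h_l(a-d_l)\le3\delta.
\]
\end{itemize}
\end{stmt}

\begin{nproof}
Lift each $a\in S$ to a self-adjoint contraction $\tilde a\in A$. Choose $(F,\psi,\varphi)$ as in \ref{definition} for the elements $\tilde a$ and $\tilde a^2$ and the tolerance $\delta$, and put $\theta:=\pi\varphi$. Lemma \ref{structure}, applied to $\theta|_{F_l}$, yields $h_l$ and $\sigma_l$. The algebras $D_l:=\sigma_l(F_l)+\C\be$ commute with the respective $h_l$ and satisfy (1).

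Given $a\in S$, write $x=(x_0,\dots,x_n):=\psi(\tilde a)$ and $d_l:=\sigma_l(x_l)$. Then $\|\theta(x)-a\|<\delta$, so $a-\delta\le\theta(x)\le\theta(\be_F)\le\be$, which is (2). By the Schwarz inequality for $\psi$ we have $\theta(x^2)\le\theta\psi(\tilde a^2)\le a^2+\delta$. Hence
\begin{align*}
\sum_{l=0}^n(a-d_l)h_l(a-d_l)&=a\theta(\be_F)a-\bigl(a\theta(x)+\theta(x)a\bigr)+\theta(x^2)\\
&\le a^2-(2a^2-2\delta)+(a^2+\delta)=3\delta.
\end{align*}
All summands on the left are positive, and (3) follows.
\end{nproof}

\section{Almost orthogonal projections}

Next we show how to find a new finite-rank projection almost orthogonal to a given one, and how to add the two.

\num\label{state}
We measure the size of a projection by how much it captures of a finite-dimensional subspace $X\neq\{0\}$ of $\Hh$. If $\xi_1,\dots,\xi_m$ is an orthonormal basis of $X$, define a state on $\BH$ by
\[
\omega(T):=\frac1m\sum_{i=1}^m\langle T\xi_i,\xi_i\rangle .
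\]
Every projection $p$ satisfies $\|(\be-p)|_X\|^2\le\sum_i\|(\be-p)\xi_i\|^2=m\,(1-\omega(p))$. When a net is given, $o(1)$ denotes a quantity which tends to zero along it.

\num\label{average}
\begin{stmt}{Lemma}
Let $B,D\subset\BH$ be $C^*$-algebras, $D$ finite-dimensional with $\be\in D$, and let $h\in D'$ be a positive contraction with $h^{1/2}D\subset B$. Let $(p_\lambda)$ be a net of projections with $\|[p_\lambda,b]\|\to0$ for all $b\in B$. Then for $\omega$ as in \ref{state} and any $c>0$ there are finite-rank projections $q_\lambda\in D'$ such that
\[
c\,q_\lambda\le h,\qquad\|p_\lambda q_\lambda\|\to0,\qquad\omega(q_\lambda)\ge\re\omega\bigl(h(\be-p_\lambda)\bigr)-c-o(1).
\]
\end{stmt}

\begin{nproof}
Using normalized Haar measure on the unitary group of $D$, set
\[
k_\lambda:=\int u\,h^{1/2}(\be-p_\lambda)h^{1/2}u^*\,du .
\]
Then $k_\lambda\in D'$ and $0\le k_\lambda\le h\le\be$. The operators $h^{1/2}u^*$ form a compact subset of $B$, so their commutators with $p_\lambda$ tend to zero uniformly in $u$. Consequently
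\begin{equation}
\|k_\lambda-h(\be-p_\lambda)\|\to0.\tag{$*$}
\end{equation}
The spectral projection $e_\lambda:=\chi_c(k_\lambda)$ lies in $D'$ and satisfies $c\,e_\lambda\le k_\lambda\le e_\lambda+c$.

Let $q_\lambda$ be the projection onto the linear span of $De_\lambda X$. This space is finite-dimensional and $D$-invariant, so $q_\lambda$ has finite rank and lies in $D'$. It is contained in $e_\lambda\Hh$, so $c\,q_\lambda\le k_\lambda\le h$. In particular, by $(*)$,
\[
c\,\|p_\lambda q_\lambda\|^2=c\,\|p_\lambda q_\lambda p_\lambda\|\le\|p_\lambda k_\lambda p_\lambda\|\to0 .
\]
The space also contains $e_\lambda X$, so $q_\lambda\xi=q_\lambda e_\lambda\xi=e_\lambda\xi$ for $\xi\in X$. Hence $\omega(q_\lambda)=\omega(e_\lambda)\ge\omega(k_\lambda)-c$, and $(*)$ gives the last assertion.
\end{nproof}

\num\label{sum}
The following perturbation fact is standard.

\smallskip
\begin{stmt}{Lemma}
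For finite-rank projections $p,q\in\BH$ there is a finite-rank projection $r$ with $\|r-(p+q)\|\le4\|pq\|$.
\end{stmt}

\begin{nproof}
Put $y:=p+q$ and $r:=\chi_{1/2}(y)$. We have $y^2-y=pq+qp$, and $|\chi_{1/2}(s)-s|\le2|s^2-s|$ for all $s\ge0$.
\end{nproof}

\section{Strong quasidiagonality}

It remains to apply the construction of Section 2 to projections which are asymptotically as large as possible.

\num\label{main}
\begin{stmt}{Theorem}
Let $A$ be a $C^*$-algebra with $\dr A\le n<\infty$. Then $A$ is strongly quasidiagonal: for every representation $\pi:A\to\BH$ there is a net $(p_i)$ of finite-rank projections such that $p_i\to\be$ strongly and $\|[p_i,\pi(a)]\|\to0$ for all $a\in A$. If $A$ and $\Hh$ are separable, the net can be taken to be a sequence.
\end{stmt}

\begin{nproof}
Put $B:=\pi(A)$. The assertion is trivial for zero representations and passes to a direct sum of two representations, so we may assume that $\pi$ is nondegenerate.

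Let $\Lambda$ be the set of pairs $\lambda=(S,\varepsilon)$, where $S\subset B$ is a finite set of self-adjoint contractions and $\varepsilon>0$, directed by increasing $S$ and decreasing $\varepsilon$. Let $P_\lambda$ be the set of finite-rank projections $p$ with $\|[p,a]\|<\varepsilon$ for all $a\in S$; it contains $0$. Fix $X$ and $\omega$ as in \ref{state}. The numbers
\[
t_\lambda:=\sup\{\omega(p)\mid p\in P_\lambda\}
\]
decrease to a limit $t\in[0,1]$.

It suffices to show that $t=1$ for every $X$. Indeed, by \ref{state} there is then, for every $X$ and every $(S,\varepsilon)$, some $p\in P_{(S,\varepsilon)}$ with $\|(\be-p)|_X\|<\varepsilon$, and these projections form the required net. In the separable case, use $\varepsilon_j=1/j$ and increasing sequences $(X_j)$ and $(S_j)$ whose unions are dense in $\Hh$ and in the self-adjoint part of the unit ball of $B$.

Suppose then that $t<1$, and put
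\[
c:=\frac{1-t}{2n+3}.
\]
For each $\lambda=(S,\varepsilon)$ choose $p_\lambda\in P_\lambda$ with $\omega(p_\lambda)>t_\lambda-\varepsilon$. Then $\omega(p_\lambda)\to t$ and $\|[p_\lambda,b]\|\to0$ for all $b\in B$.

Now fix $\mu=(S,\varepsilon)$ with $t_\mu<t+c$. An approximate unit of $B$ converges strongly to $\be$, so after enlarging $S$ we may assume that it contains an element $g$ with $\omega(g)>1-c^2$. Choose $\delta>0$ such that
\[
\omega(g)-\delta\ge1-c^2\quad\text{and}\quad2(3\delta/c)^{1/2}<\varepsilon .
\]
Take $D_l$ and $h_l$ from Lemma \ref{local} for $S$ and $\delta$, and put $h:=h_0+\dots+h_n$. By \ref{local}(2) we have $0\le h\le\be$ and $\omega(\be-h)\le c^2$, so the Cauchy--Schwarz inequality gives
\[
\bigl|\omega\bigl((\be-h)(\be-p_\lambda)\bigr)\bigr|\le\omega\bigl((\be-h)^2\bigr)^{1/2}\le c .
\]
Lemma \ref{average}, applied to each pair $(D_l,h_l)$, yields projections $q_{l,\lambda}$ with
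\begin{align*}
\sum_{l=0}^n\omega(q_{l,\lambda})&\ge\re\omega\bigl(h(\be-p_\lambda)\bigr)-(n+1)c-o(1)\\
&\ge(1-t)-(n+2)c-o(1)=(n+1)c-o(1).
\end{align*}
For each $\lambda$ pick $l=l(\lambda)$ maximizing $\omega(q_{l,\lambda})$, and put $q_\lambda:=q_{l,\lambda}$. Then
\[
\omega(q_\lambda)\ge c-o(1)\quad\text{and}\quad\|p_\lambda q_\lambda\|\to0 .
\]
For $a\in S$ let $d_l\in D_l$ be as in \ref{local}(3). Since $q_\lambda$ commutes with $d_l$ and $c\,q_\lambda\le h_l$,
\[
\|[q_\lambda,a]\|=\|[q_\lambda,a-d_l]\|\le2\,\|(a-d_l)q_\lambda(a-d_l)\|^{1/2}\le2(3\delta/c)^{1/2}.
\]
By Lemma \ref{sum} there are finite-rank projections $r_\lambda$ with $\|r_\lambda-(p_\lambda+q_\lambda)\|\to0$. They satisfy
\[
\|[r_\lambda,a]\|\le2(3\delta/c)^{1/2}+o(1)\quad(a\in S),\qquad\omega(r_\lambda)\ge t+c-o(1).
\]
For large $\lambda$ we therefore have $r_\lambda\in P_\mu$ and $\omega(r_\lambda)>t_\mu$, which contradicts the definition of $t_\mu$.
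\end{nproof}

\section{Concluding remarks}

\num
Each part of Definition \ref{definition} has a visible role. Contractivity of $\varphi$ as a whole gives the inequality $a\theta(\be_F)a\le a^2$ in \ref{local}. It cannot be weakened to contractivity of the maps $\varphi|_{F_l}$, since the Toeplitz algebra has nuclear dimension one \cite{BW} and is not quasidiagonal. That $\varphi$ takes its values in $A$ gives \ref{local}(1), and hence $(*)$. The uniform bound on the number of order zero maps allows the gain $c$ to be fixed before $\mu$ is chosen.

\num
No estimate has to be uniform in the dimensions of the algebras $D_l$, because these are fixed before $\lambda$ is taken large. The spectral cut-off in \ref{average} needs no gap in the spectrum of $k_\lambda$. The reason is that $k_\lambda$ commutes with $D$ exactly, and by \ref{local}(3) \emph{every} projection in $D_l'$ below $h_l/c$ almost commutes with $S$.

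\num
In \cite{KW}, quasidiagonality of $A$ and of its quotients is a step towards the theorem. Here it is a consequence, obtained by applying Theorem \ref{main} to a representation with the appropriate kernel.

\begin{thebibliography}{BGSW}

\bibitem[BK1]{BK1} B.~Blackadar and E.~Kirchberg, \emph{Generalized inductive limits of finite-dimensional $C^*$-algebras}, Math. Ann. \textbf{307} (1997), 343--380.

\bibitem[BK2]{BK2} B.~Blackadar and E.~Kirchberg, \emph{Inner quasidiagonality and strong NF algebras}, Pacific J. Math. \textbf{198} (2001), 307--329.

\bibitem[BK3]{BK3} B.~Blackadar and E.~Kirchberg, \emph{Irreducible representations of inner quasidiagonal $C^*$-algebras}, arXiv:0711.4949.

\bibitem[BGSW]{BGSW} J.~Bosa, J.~Gabe, A.~Sims and S.~White, \emph{The nuclear dimension of $\mathcal O_\infty$-stable $C^*$-algebras}, arXiv:1906.02066.

\bibitem[BW]{BW} L.~Brake and W.~Winter, \emph{The Toeplitz algebra has nuclear dimension one}, arXiv:1808.09647.

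\bibitem[BO]{BO} N.~P.~Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., Providence, 2008.

\bibitem[KW]{KW} E.~Kirchberg and W.~Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. \textbf{15} (2004), 63--85; arXiv:math/0207164.

\bibitem[Po]{Po} S.~Popa, \emph{A short proof of ``injectivity implies hyperfiniteness'' for finite von Neumann algebras}, J. Operator Theory \textbf{16} (1986), 261--272.

\bibitem[Vo]{Vo} D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\bibitem[Wi1]{Wi1} W.~Winter, \emph{Covering dimension for nuclear $C^*$-algebras}, J. Funct. Anal. \textbf{199} (2003), 535--556.

\bibitem[Wi2]{Wi2} W.~Winter, \emph{On topologically finite-dimensional simple $C^*$-algebras}, arXiv:math/0311501.

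\bibitem[Wi3]{Wi3} W.~Winter, \emph{Simple $C^*$-algebras with locally finite decomposition rank}, arXiv:math/0602617.

\bibitem[WZ]{WZ} W.~Winter and J.~Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

\end{thebibliography}

\end{document}
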